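\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}

\title{Stability and a sharp multiplicity bound\\ for cooperative rainbow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider sets of edges in a bipartite graph, any $k$ of which contain a matching of size $n$ in their union. Aharoni, Briggs, Cho and Kim proved that $2n+k-2$ such sets have a rainbow matching of size $n$, and that one set fewer suffices if $k>1$ and no set is empty. We show that if no edge lies in more than $h$ of the sets, then $n+h+k-1$ sets suffice. This holds for all $k$ and all $h\ge(1-c)n$, where $c>0$ is an absolute constant. For $h<n$ the bound is sharp when $n-h$ is odd, and within $1$ of the truth otherwise. The proof goes through a stability theorem: a family of $2n+k-2-t$ such sets with no rainbow matching of size $n$ agrees, up to errors of order $t$, with the extremal example on a cycle of length $2n$.
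\end{abstract}

\section{Introduction}

All graphs are finite, and a family may have repeated members. Let $\F$ be a family of sets of edges in a bipartite graph. A matching is \emph{rainbow} if its edges can be assigned to distinct members of $\F$ containing them. The largest size of a rainbow matching is denoted by $\nu_R(\F)$. The \emph{multiplicity} of an edge is the number of members of $\F$ that contain it.

Our starting point is a theorem of Drisko, in the form given to it by Aharoni and Berger.

\begin{theorem}[\cite{drisko,ab}]\label{drisko}
In a bipartite graph, any $2n-1$ matchings of size $n$ have a rainbow matching of size $n$.
\end{theorem}

To see that $2n-2$ are too few, take $n-1$ copies of each of the two perfect matchings of $C_{2n}$. Aharoni, Kotlar and Ziv \cite{akz} proved that there is no other example of this size.

\subsection{The cooperative theorem}

Call $\F$ \emph{$(k,n)$-cooperative} if the union of any $k$ of its members contains a matching of size $n$. Empty members are allowed. Aharoni, Briggs, Cho and Kim extended Theorem \ref{drisko} as follows. A topological treatment was given by Holmsen and Lee \cite{hl}.

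\begin{theorem}[\cite{abck}]\label{abck}
A $(k,n)$-cooperative family $\F$ in a bipartite graph has a rainbow matching of size $n$ in each of the following cases:
\begin{enumerate}[(a)]
\item $|\F|\ge 2n+k-2$;
\item $|\F|\ge 2n+k-3$, $1<k\le n$, and no member of $\F$ is empty.
\end{enumerate}
\end{theorem}

Both bounds are sharp. The examples again live on $C_{2n}$, and their edges have multiplicity at least $n-2$.

\subsection{Going below the cooperative bound}

Our main result is that, over a range of linear length, each unit by which the multiplicities are lowered saves one set.

\begin{theorem}\label{main}
There is a constant $c>0$ such that the following holds for all positive integers $n,k,h$ with $h\ge(1-c)n$. Let $\F$ be a $(k,n)$-cooperative family in a bipartite graph, in which every edge has multiplicity at most $h$. If
\[
|\F|\ge n+h+k-1,
\]
then $\F$ has a rainbow matching of size $n$.
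\end{theorem}

This is below both bounds of Theorem \ref{abck} as soon as $h\le n-3$, and the saving reaches $\lfloor cn\rfloor-2$ sets. The next example shows that for $h<n$ the bound is sharp when $n-h$ is odd. Used with $h-1$ in place of $h$, it shows that the bound is off by at most $1$ when $n-h$ is even.

\begin{example}\label{sharp}
Let $n\ge4$ and $n/3\le h<n$, with $n-h$ odd. In $K_{n,n}$ let $S_g=\{a_ib_{i+g}\mid i\in\mathbb Z_n\}$. Take $h$ copies of each of $S_0,S_1$, take $(n-1-h)/2$ copies of each of $S_{-1},S_2$, and add $k-1$ empty sets. This is a $(k,n)$-cooperative family of $n+h+k-2$ sets with multiplicities at most $h$.

The labels $g$ of the sets used by a rainbow perfect matching would have a sum $s$ divisible by $n$. But the positive labels in the whole family add up to $n-1$, so $s\le n-1$. The same is true of the numbers $1-g$, so $n-s\le n-1$. Hence no such matching exists.
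\end{example}

On the way we describe all families that come close to the bounds of Theorem \ref{abck}, with no assumption on multiplicities.

\begin{theorem}\label{stability}
There are constants $c,C>0$ such that the following holds. Let $1\le t\le cn$, and let $\F$ be a $(k,n)$-cooperative family of $2n+k-2-t$ sets in a bipartite graph, with no rainbow matching of size $n$. Then there are disjoint subfamilies $\A_1,\A_2$, each of size at least $n-Ct$, and a cycle of length at least $2n-Ct$, with the following property. Apart from at most $Ct$ exceptional edges, each odd edge of the cycle lies in all but $Ct$ members of $\A_1$, and each even edge lies in all but $Ct$ members of $\A_2$.
\end{theorem}

By Example \ref{sharp}, with $h=n-t$, the error must be at least linear in $t$. As far as we know, Theorems \ref{main} and \ref{stability} are new even for $k=1$. The proof also shows that giving up a single edge saves linearly many sets.

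\begin{corollary}\label{minusone}
There is a constant $c>0$ such that every $(k,n)$-cooperative family of at least $(2-c)n+k$ sets in a bipartite graph has a rainbow matching of size $n-1$.
\end{corollary}

For $k=1$ the better bound $\lfloor 3n/2\rfloor-2$ is due to Bar\'at, Gy\'arf\'as and S\'ark\"ozy \cite{bgs}. The point of the corollary is that $k$ enters only additively.

\subsection{The zero-sum analogue}

Alon \cite{alon} observed that Theorem \ref{drisko}, applied to the matchings $S_g$, gives the Erd\H{o}s--Ginzburg--Ziv theorem. In that special case much more is known. Savchev and Chen \cite{sc} characterized the sequences in $\mathbb Z_n$ of length greater than $3n/2-1$ that have no zero-sum subsequence of length $n$, and deduced sharp bounds on the multiplicities of their terms. The bound in Theorem \ref{main} is modelled on their result, and Example \ref{sharp} comes from one of their sequences. Their proof relies on the group structure, which is not available here.

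In Section \ref{forests} we find two large matchings whose edges have high multiplicity. In Section \ref{proofs} we show that they essentially form one cycle. We then count exactly the sets that can bypass two suitably chosen edges of this cycle.

\section{Rainbow forests}\label{forests}

Let $A,B$ be the sides of the graph. An edge is written $ab$, with \emph{tail} $a\in A$ and \emph{head} $b\in B$. We call the members of $\F$ \emph{colours}, repeated members being different colours. The colours of an edge are the members containing it, and we may assume that every edge has one. A \emph{coloured edge} is an edge together with one of its colours, and a set of coloured edges is \emph{rainbow} if their colours are distinct. A set of coloured edges \emph{avoids} a set of colours if it uses none of them. An uncoloured matching avoids a set of colours if each of its edges has a colour outside that set.

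From now on $\F$ is $(k,n)$-cooperative, $|\F|\ge k$, and $r:=\nu_R(\F)<n$. Put $t=2r-(|\F|-k)$. Theorem \ref{abck}(a), applied to $r+1$, gives $t\ge1$. Cooperation means that
\begin{equation}\label{star}
\text{every set of at most $2r-t$ colours is avoided by some matching of size $r+1$.}
\end{equation}
We assume that $t\le\varepsilon r$ for a sufficiently small absolute constant $\varepsilon>0$. The symbol $O(t)$ stands for a quantity whose absolute value is at most an absolute constant times $t$. These constants do not depend on $\varepsilon$.

\begin{definition}
A \emph{cut} is a pair $(X,Y)$ with $X\subseteq A$, $Y\subseteq B$ and $|A\setminus X|+|Y|=r$. Its \emph{exits} are the edges between $X$ and $B\setminus Y$.
\end{definition}

The $r$ vertices of $(A\setminus X)\cup Y$ meet all edges except the exits. So every matching of size $r+1$ contains an exit, and by \eqref{star} the exits of any cut carry more than $2r-t$ colours. If a matching of size $r+1$ contains exactly one exit, then its other edges consist of an \emph{inner part}, which matches $Y$ into $X$, and an \emph{outer part}, which matches $A\setminus X$ into $B\setminus Y$.

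The proofs in \cite{akz,abck} grow a rainbow alternating tree from a fixed rainbow matching. We do the same, but let the matching vary within the tree. Forests with degree $2$ on one side go back to Lov\'asz \cite{lovasz}.

\begin{definition}
A \emph{frame} is a rainbow forest $H$ covering exactly $r$ vertices of $B$, each of which either has degree $2$ or lies on an isolated edge of $H$. The isolated edges are called \emph{idle}, and their set is $J(H)$. We write $Y(H)$ for the set of vertices of $B$ of degree $2$, and $X(H)=A\setminus V(J(H))$. The frame is \emph{full} if $|J(H)|<t$.
\end{definition}

Thus $|H|=2r-|J(H)|$, and $(X(H),Y(H))$ is a cut, whose exits we call the exits of $H$. Every rainbow matching of size $r$ is a frame.

Choose a root in $A$ in each tree of the forest on $X(H)\cup Y(H)$, single vertices included. Every vertex of $Y(H)$ then has exactly one child. The edges to these children, together with $J(H)$, form a rainbow matching of size $r$, which we call a \emph{base} of $H$. The vertices of $A$ that it misses are the roots. In particular, every vertex of $X(H)$ is missed by some base.

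Given a base $M$, a \emph{limb} is a set $T\subseteq Y(H)$ that contains all descendants in $Y(H)$ of its elements. A limb contains limbs of all smaller sizes. Deleting the edges of $H\setminus M$ with heads in $T$ gives a frame $H-T$, with base $M$ and with $Y(H-T)=Y(H)\setminus T$.

\begin{lemma}\label{moves}
Let $H$ be a frame, and let $ab$ be a coloured edge with $a\in X(H)$ whose colour does not occur in $H$.
\begin{enumerate}[(i)]
\item \emph{(Extension.)} If $b\notin Y(H)$, then $b$ lies on an idle edge and $H+ab$ is a frame. Every base of $H$ is a base of $H+ab$.
\item \emph{(Exchange.)} If $b\in Y(H)$, then replacing a suitable one of the two edges at $b$ by $ab$ gives a frame with the same cut and the same idle edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $H$ did not cover $b$, we could add $ab$ to a base missing $a$, contradicting the maximality of $r$. The rest is clear.

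(ii) Deleting $b$ splits its tree into two parts. Keep the edge from $b$ to a part that does not contain $a$, and replace the other edge.
\end{proof}

A frame that is not full has at most $2r-t$ colours, so it can be extended. Hence every frame lies in a full one. The next lemma says that all frames draw on nearly the same colours.

\begin{lemma}\label{palette}
There are a set $\C$ of at most $2r$ colours and a set $Z$ of fewer than $t$ vertices such that
\begin{enumerate}[(i)]
\item every edge having a colour outside $\C$ meets $Z$, and
\item every frame has fewer than $2t$ colours outside $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a frame \emph{saturated} if it cannot be extended, either at once or after one exchange. Any frame can be made saturated by extending it to a full frame and then making fewer than $t$ further extensions, each preceded by at most one exchange. Fewer than $t$ of its colours are lost in this process.

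Let $H$ be saturated, and let $\C$ be its set of colours. All colours of exits lie in $\C$, so fewer than $t-|J(H)|$ colours of $H$ are not colours of exits. Let $Z$ consist of the tails of the idle edges, and of those $b\in Y(H)$ at which $H$ uses a colour that is not a colour of an exit. Then $|Z|<t$.

Suppose that an edge $ab$ misses $Z$ and has a colour outside $\C$. Then $a\in X(H)$, and $b\in Y(H)$ because $ab$ is not an exit. An exchange at $b$ releases the colour of an exit, after which we can extend. This contradiction proves (i).

Let $\C',Z'$ arise in the same way from another saturated frame. Every edge with a colour outside $\C\cap\C'$ meets $Z\cup Z'$, and $|Z\cup Z'|\le r$. By \eqref{star}, $|\C\cap\C'|>2r-t$, and so $|\C'\setminus\C|<t$. With the first paragraph, this gives (ii).
\end{proof}

\begin{remark}
Part (i) does not use the assumption $t\le\varepsilon r$, and it already implies Theorem \ref{abck}(b). Indeed, if $|\F|=2n+k-3$ then $t=1$. So $Z$ is empty, and at most $2n-2$ members of $\F$ are non-empty.
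\end{remark}

We fix $\C$ and $Z$ for the rest of the paper. Call two frames \emph{complementary} if they cover the same vertices of $B$, their idle edges together form a matching, and they have fewer than $t$ idle edges in common. This relation is preserved by exchanges.

\begin{lemma}\label{complementary}
Let $H',H''$ be complementary frames, and let $H$ be any frame. Then fewer than $8t$ colours of $H$ are absent from both $H'$ and $H''$.
\end{lemma}

\begin{proof}
Let $\K$ be the set of colours used by $H'$ or $H''$, let $J=J(H')\cap J(H'')$, and let $B_0$ be the part of $B$ that the two frames cover. Since $X(H')\cup X(H'')=A\setminus V(J)$, the following holds:
\begin{quote}
every $a\in A\setminus V(J)$ is missed by a rainbow matching $M_a\supseteq J$ whose colours lie in $\K$ and whose set of heads is $B_0$.
\end{quote}
Suppose that $|\K|+|J|\le 2r-t$. The cut $(A\setminus V(J),B_0\setminus V(J))$ has an exit $ab$ with a colour outside $\K$. As $M_a$ cannot be enlarged, $b\in B_0$, and so $J$ contains an edge $a'b$. Remove $a'b$ from $J$, add the new colour to $\K$, and put $M_{a'}=M_a-a'b+ab$. The displayed property still holds, and $|\K|+|J|$ is unchanged. So $J$ can be decreased indefinitely, which is absurd.

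Hence $|\K|>2r-2t$. By Lemma \ref{palette}(ii), applied to $H'$ and $H''$, we get $|\C\setminus\K|<6t$. Applying it to $H$ finishes the proof.
\end{proof}

Put $\tau=33t$. An \emph{end} of a full frame $H$ is a pair $(M,T)$, where $M$ is a base, both $T$ and $T'=Y(H)\setminus T$ are limbs, and $\tau\le|T|\le2\tau$. The \emph{stub} of the end is the frame $H-T'$. The key fact is that a stub can grow in essentially one direction only.

\begin{lemma}\label{onedirection}
Let $(M,T)$ be an end of a full frame $H$, with stub $H_0$. Let $H'\supseteq H_0$ be a full frame with base $M$. Then $Y(H')\setminus T$ does not contain two disjoint limbs of size $\tau$.
\end{lemma}

\begin{proof}
Suppose that $T_2,T_3$ are such limbs. Put $H_1=H-T$, $H_2=H'-T_2$ and $H_3=H'-T_3$. Each of these three frames has between $\tau$ and $2\tau+t$ idle edges. All of $H_0,\dots,H_3$ have base $M$; let $B_0$ be its set of heads. The pairs
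\[
(H_0,H_1),\qquad (H_2,H_3),\qquad (H_1,H_2),\qquad (H_1,H_3)
\]
are complementary, since their common idle edges lie in $J(H')$ for the second pair and in $J(H)$ for the others.

We modify $H_1,H_2,H_3$ in $32t$ rounds. In each round we choose a new vertex $b$ and make an exchange at $b$ in each of the three frames, using in $H_i$ a colour that $H_i$ has never had.

To see that this is possible, note that $H_i$ has so far had at most $2r-\tau+32t=2r-t$ colours. By \eqref{star}, some matching of size $r+1$ avoids them. All but $|J(H_i)|$ of its edges have tails in $X(H_i)$. By Lemma \ref{moves}(i) the heads of these edges lie in $B_0$, and all but $|J(H_i)|$ of them lie in $Y(H_i)$. So the exchange in $H_i$ is possible at all but $O(t)$ vertices of $B_0$, and some new $b$ serves all three frames.

In each round, $H_i$ drops either the edge of $M$ at $b$ or its other edge at $b$. The other edge is the same coloured edge in $H_2$ and $H_3$. Hence one of the following happens:
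\begin{enumerate}
\item $H_1$ drops its other edge, whose colour does not occur in $H_0$;
\item $H_2$ and $H_3$ both drop their other edge;
\item $H_1$ and $H_2$ both drop the edge of $M$;
\item $H_1$ and $H_3$ both drop the edge of $M$.
\end{enumerate}
A colour dropped by a frame never returns to it. By Lemma \ref{complementary}, applied to the four final pairs, each case occurs fewer than $8t$ times. This is a contradiction.
\end{proof}

\begin{lemma}\label{forced}
Let $(M,T)$ be an end of a full frame. There are a set $\D$ of $r+O(t)$ colours, including those of $M$, and a matching $P$ of size $r-O(t)$, such that every matching of size $r+1$ avoiding $\D$ contains $P$. Moreover, in some full frame with base $M$ there is a path that starts at a root and has $r-O(t)$ vertices in $B$.
\end{lemma}

\begin{proof}
We extend the stub step by step, postponing the choice of colours for some of the new edges. Let $\D$ be the set of colours assigned so far, including those of the stub. An exit of the current cut is \emph{open} if it has a colour outside $\D$. The \emph{depth} of a vertex in the current set $X$ is the number of vertices of $B\setminus T$ on its path to the root.

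As long as fewer than $2r-t$ edges are present, the open exits carry more than $2r-t-|\D|\ge1$ colours outside $\D$, and we make one of the following steps.
\begin{itemize}
\item If there is only one open exit, we add it without a colour and call it \emph{forced}.
\item Otherwise, two open exits can be given distinct colours outside $\D$. If their heads differ, we add both, with these colours. If they have the same head, we add only one of them, with its colour, choosing one whose tail has the smaller depth. We call this a \emph{free} step.
\end{itemize}
At all times each forced edge has more than $2r-t-|\D|$ colours outside $\D$, and there are at most $2r-t+1-|\D|$ forced edges. So after each step the forced edges can be coloured greedily, and by Lemma \ref{moves}(i) the steps are legitimate extensions. When the process stops, we colour the forced edges, without adding their colours to $\D$, and extend to a full frame $H'$.

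Call a vertex of $Y(H')\setminus T$ \emph{big} if the limb it generates has size at least $\tau$. By Lemma \ref{onedirection}, the big vertices lie on one path from a root. The other vertices of $Y(H')\setminus T$ split into limbs of size less than $\tau$. There are fewer than $3\tau$ of these vertices, since otherwise the limbs could be grouped into two limbs of size at least $\tau$. This proves the last assertion of the lemma.

Let $\Delta$ be the number of edges added to the stub, minus the largest depth. It starts at $0$ and never decreases, and by the previous paragraph it stays below $3\tau$. A free step increases $\Delta$ unless there are two vertices of largest depth. A step that does not increase $\Delta$ leaves a unique vertex of largest depth. Thus $\Delta$ increases between any two free steps that do not increase it themselves, and there are at most $6\tau$ free steps.

Hence $|\D|=r+O(t)$, and the set $P$ of forced edges has size $r-O(t)$. Each forced edge is the only exit of some cut that has a colour outside $\D$. So it lies in every matching of size $r+1$ avoiding $\D$. Such a matching exists by \eqref{star}, so $P$ is a matching.
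\end{proof}

We now apply this at both ends of a long path.

\begin{theorem}\label{twosides}
There are disjoint sets $\A_1,\A_2\subseteq\C$, sets of colours $\D_1,\D_2$, and matchings $P_1,P_2$, all six of size $r+O(t)$, such that for $i=1,2$:
\begin{enumerate}[(i)]
\item $\C\setminus\D_i=\A_i$, and every matching of size $r+1$ avoiding $\D_i$ contains $P_i$;
\item every edge of $P_i$ lies in all but $O(t)$ members of $\A_i$, and every member of $\A_i$ contains at least three quarters of $P_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
First we find an end. Take a full frame with a base. Suppose that some vertex of $A$ has at least $\tau$ descendants in $B$, and let $a$ be a lowest vertex of $A$ with this property at or below it. Each child of $a$ generates a limb of size at most $\tau$, so some union $T$ of these limbs has size between $\tau$ and $2\tau$. Moving the root of the tree to $a$ gives a base $M$ for which $(M,T)$ is an end. If no vertex of $A$ has $\tau$ descendants in $B$, we keep the base and take $T$ from a union of whole trees.

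Apply Lemma \ref{forced} to an end with base $M_1$. We get $\D_1$, $P_1$, and a full frame $H'$ with a long path from a root. Repeat the construction of an end in $H'$, starting from the lowest vertex of $A$ on this path that has at least $\tau$ descendants in $B$. Its base $M_2$ has $r-O(t)$ edges outside $M_1$. Lemma \ref{forced} now gives $\D_2$ and $P_2$.

Put $\K_i=\C\setminus\D_i$. Since $H'$ is rainbow, $M_1\cup M_2$ has $2r-O(t)$ colours. So Lemma \ref{palette}(ii) gives $|\K_i|\le r+2t$ and $|\K_1\cap\K_2|=O(t)$.

Delete from $P_i$ the edges that meet $Z$. By \eqref{star}, each remaining edge has more than $2r-t-|\D_i|=r-O(t)$ colours outside $\D_i$, and these all lie in $\K_i$. So it lies in all but $O(t)$ members of $\K_i$. By double counting, all but $O(t)$ members of $\K_i$ contain at least three quarters of $P_i$. Let $\A_i$ consist of those among them that are not in $\K_{3-i}$, and add $\K_i\setminus\A_i$ to $\D_i$.
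\end{proof}

\begin{proof}[Proof of Corollary \ref{minusone}]
Suppose that $r\le n-2$. Then $1\le t\le cn$ and $2r>(2-c)n$, so $t\le\varepsilon r$ if $c$ is small. At least $k$ colours lie outside $\D_1$, so some matching of size $r+2$ avoids $\D_1$. By Theorem \ref{twosides}, all its subsets of size $r+1$ contain the non-empty set $P_1$, which is impossible.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{stability}}\label{proofs}

We keep the assumptions and notation of Section \ref{forests}. Theorem \ref{main} will be proved in the following form.

\begin{theorem}\label{strong}
Some edge has multiplicity at least $r-t+1$.
\end{theorem}

To deduce Theorem \ref{main}, let $|\F|=n+h+k-1$ and suppose that $r<n$. Then $1\le t=2r-n-h+1<cn$ and $r\ge n/2$, so $t\le\varepsilon r$ provided that $c\le\varepsilon/2$. Theorem \ref{strong} gives an edge of multiplicity at least $n+h-r>h$, a contradiction.

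\subsection{The long cycle}

The edges of $P_1$ and $P_2$ have so many colours that it pays to colour them last.

\begin{definition}
For each edge of $P_i$ introduce an uncoloured copy, a \emph{blank edge of type $i$}. A coloured edge has \emph{type $i$} if its colour lies in $\A_i$. It is \emph{stray} if its colour is one of the $O(t)$ colours in $\C\setminus(\A_1\cup\A_2)$, and \emph{foreign} if its colour is not in $\C$. A set of coloured and blank edges is \emph{admissible} if its coloured edges have distinct colours.
\end{definition}

Different copies of an edge are regarded as parallel edges.

\begin{lemma}\label{lean}
Let $N$ be an admissible matching of size $r+1$.
\begin{enumerate}[(i)]
\item For some $i$, $N$ has $r-O(t)$ edges of type $i$.
\item If $N$ has at least $r/2$ blank edges of type $i$, then it has more than $|\A_i|$ edges of type $i$.
\end{enumerate}
\end{lemma}

The index in (i) is unique, and we say that $N$ \emph{leans to $i$}.

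\begin{proof}
Since $\nu_R(\F)=r$, for some $i$ the set $P$ of blank edges of type $i$ in $N$ cannot be given distinct colours from the set $\A\subseteq\A_i$ of colours unused by $N$. The number of edges of type $i$ in $N$ is $|\A_i|+|P|-|\A|$.

Each edge of $P$ lies in all but $s=O(t)$ members of $\A$. By Hall's theorem, some $P'\subseteq P$ meets fewer than $|P'|$ members of $\A$. Hence $|P|\ge|P'|>|\A|-s$, which gives (i).

Under the hypothesis of (ii), the index must be this same $i$. If $|P|\le|\A|$, then $|P'|>r/2-s>|P_i|/4$. By Theorem \ref{twosides}(ii), $P'$ then meets every member of $\A$, a contradiction.
\end{proof}

\begin{definition}
An \emph{opposite pair} is a pair $(N_1,N_2)$ of matchings of size $r+1$ such that $N_1\cup N_2$ is admissible and $N_i$ leans to $i$. It is \emph{standard} if each $N_i$ consists of all the blank edges of type $i$, together with coloured edges that avoid $\D_i$.
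\end{definition}

In a standard pair, $N_i$ has $O(t)$ coloured edges, and each of them is of type $i$ or foreign.

\begin{lemma}\label{standard}
Every set of at most $r/4$ colours is avoided by a standard pair.
\end{lemma}

\begin{proof}
Let $s=r+1-|P_1|=O(t)$. Delete the given colours, those of $\D_1$, and any $2s$ others. By \eqref{star} a matching of size $r+1$ remains, and it contains $P_1$. So a matching of size $s$ disjoint from $V(P_1)$ remains. Theorem \ref{abck}(a) therefore gives a rainbow matching of size $s$ that is disjoint from $V(P_1)$ and avoids $\D_1$ and the given colours. Adding the blank edges of type $1$ yields $N_1$. We find $N_2$ in the same way, avoiding also the $O(t)$ colours of $N_1$.
\end{proof}

\begin{lemma}\label{cycle}
The union of an opposite pair $(N_1,N_2)$ contains a cycle $\Gamma$ of length $2r-O(t)$. For each vertex $v$ of $\Gamma$, the union contains a matching of size $r$ that misses $v$, agrees with $N_1$ off $\Gamma$, and has at most $r/2+O(t)$ edges of each type.
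\end{lemma}

\begin{proof}
We pass from $N_1$ to $N_2$ through matchings of size $r+1$, treating the components of $N_1\triangle N_2$ in turn. A cycle is switched in one step. On a path of even length, list the edges starting from its end edge in $N_2$, and at each step insert the next edge of $N_2$ and delete the edge of $N_1$ that follows it. The paths of odd length can be paired, one having a surplus of $N_2$ and one a surplus of $N_1$. For such a pair, concatenate the two lists in this order and proceed in the same way.

By Lemma \ref{lean}, each matching in the sequence has either $r-O(t)$ or $O(t)$ edges of type $1$. So some step replaces $r-O(t)$ edges, and this step switches a cycle $\Gamma$.

For the second assertion, delete from $\Gamma$ the vertex $v$ and a vertex of the other side as far from $v$ as possible. One of the two remaining paths is perfectly matched by $N_1$, and the other by $N_2$. Take these edges, and the edges of $N_1$ off $\Gamma$.
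\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Write $t_0$ for the parameter in the statement. Then $t=t_0-2(n-1-r)$. Since $t\ge1$, we have $t\le t_0$ and $r\ge n-1-t_0/2$, so $t\le\varepsilon r$ if $c$ is small. Take the cycle of a standard pair. Apart from $O(t)$ exceptions, its odd edges lie in $P_1$ and its even edges in $P_2$. Now apply Theorem \ref{twosides}(ii).
\end{proof}

\subsection{Two exact counts}

Call $b\in B$ \emph{cheap} for an opposite pair $(N_1,N_2)$ if the two matchings use the same coloured or blank edge at $b$, or if for some $i$ the edge of $N_i$ at $b$ is of type $3-i$ or foreign. In Example \ref{sharp}, a cheap vertex arises whenever an edge of $S_2$ or $S_{-1}$ is used to shorten the cycle. We first bound the number of cheap vertices, with no error term.

\begin{lemma}\label{cheap}
Let $(N_1,N_2)$ be an opposite pair whose union has at most $r/10$ coloured edges that are not stray. Then at most $t-1$ vertices are cheap.
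\end{lemma}

\begin{proof}
Call $b\in B$ \emph{plain} if, for both $i$, $N_i$ has a blank edge of type $i$ at $b$. A plain vertex is not cheap. Take a counterexample with as few plain vertices as possible.

Let $m_i$ be the number of edges of type $i$ in $N_i$, and let $m_0$ be the number of stray edges in $N_1\cup N_2$. The contribution of a vertex $b\in B$ to $m_0+m_1+m_2$ is at most the number of matchings $N_i$ covering it, and is smaller if $b$ is cheap. So $m_0+m_1+m_2\le 2r+2-t$. By Lemma \ref{lean}(ii), $m_i>|\A_i|$ for $i=1,2$. Hence
\[
|\A_1|+|\A_2|+m_0\le 2r-t .
\]
By \eqref{star}, some matching of size $r+1$ avoids $\A_1$, $\A_2$ and the stray colours of the pair.

Let $\Gamma$ be the cycle from Lemma \ref{cycle}. The set $Z$, the vertices of $N_1$ off $\Gamma$, and the vertices of $B$ on $\Gamma$ that are not plain number at most $r/10+O(t)$ in total. So the matching just found has an edge $e$ missing all of them. As $e$ misses $Z$, it has a stray colour unused by the pair. We give it this colour.

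If $e$ has at most one end on $\Gamma$, we can add it to a matching of size $r$ from Lemma \ref{cycle}. The result contradicts Lemma \ref{lean}(i). So $e=ab$ has both ends on $\Gamma$, and $b$ is plain.

A shortest path from $a$ to $b$ on $\Gamma$ has odd length, so it begins and ends with edges of the same matching $N_i$. In $N_i$, replace the edges on this path by $e$ and by the edges of $N_{3-i}$ on the path. The new matching keeps at least $r/2-O(t)$ edges of type $i$, so it still leans to $i$. We obtain an opposite pair whose union has gained only the stray edge $e$.

The interior vertices of the path that lie in $B$ are now cheap, $b$ is no longer plain, and nothing has changed at the other vertices of $B$. This is a counterexample with fewer plain vertices.
\end{proof}

It remains to find a cut in which all exits but two carry few colours, and to charge each of these colours to a cheap vertex. We take the cut from a system of shortest paths.

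Suppose that every coloured or blank edge $e$ has a weight $w(e)\in\{0,1\}$. Call a standard pair \emph{balanced} if its union contains a matching of size $r$ and weight $0$. For a matching $N$ and a set $Y\subseteq B$, let $w_Y(N)$ be the total weight of the edges of $N$ with heads in $Y$.

\begin{lemma}\label{levels}
Suppose that a balanced pair exists, and that every admissible matching of size $r+1$ has weight at least $\ell$, where $\ell=r/2-O(t)$ is an integer. Then there are a cut $(X,Y)$ with $|Y|=r/2+O(t)$, edges $p_1,p_2$, and a set $\E$ of $O(t)$ colours, such that:
\begin{enumerate}[(a)]
\item All colours of exits other than $p_1,p_2$ lie in $\E$. In a standard pair avoiding $\E$, each of the two matchings has exactly one exit.
\end{enumerate}
If every set of at most $r/8$ colours is avoided by a balanced pair, then we can also ensure:
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
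\item There is an opposite pair $(N_1^*,N_2^*)$ with $O(t)$ coloured edges, in which both matchings cover $Y$, and $w_Y(N_1^*)+w_Y(N_2^*)\le|Y|-|\E|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: levels.} Call an admissible set $S$ \emph{rich} if it contains all blank edges and the union of a balanced pair. For $a\in A$, let $d_S(a)$ be the minimum of $\ell$ and of the weights of the matchings of size $r$ in $S$ that miss $a$.

Let $M\subseteq S$ be a matching of size $r$ and weight $0$. Every $M$-augmenting path in $S$ has weight at least $\ell$. So if $M'\subseteq S$ is a matching of size $r$ and weight less than $\ell$, then all path components of $M\triangle M'$ have even length. It follows that $d_S(a)$ is the least weight of an $M$-alternating path in $S$ from a vertex of $A\setminus V(M)$ to $a$, truncated at $\ell$.

Put $d_S(b)=d_S(a)$ for $ab\in M$, and $d_S(b)=\ell$ for $b\in B\setminus V(M)$. We call $d_S(v)$ the \emph{level} of $v$. Every edge $ab$ of $S$ satisfies
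\begin{equation}\label{triangle}
d_S(b)\le d_S(a)+w(ab).
\end{equation}
Thus $d_S(b)$ is the minimum of $\ell$ and of the numbers $d_S(a)+w(ab)$ with $ab\in S$. In particular it does not depend on $M$.

Call a rich set \emph{optimal} if the sequence $\big(|\{a\in A\mid d_S(a)\le j\}|\big)_{0\le j<\ell}$ is lexicographically largest. Adding edges cannot raise a level. So a rich set containing an optimal one is optimal and has the same levels.

\medskip
\emph{Step 2: shortest paths.} Let $S$ be optimal, let $(N_1,N_2)$ be a balanced pair in $S$, and let $M\subseteq N_1\cup N_2$ have size $r$ and weight $0$. Let $R_i$ be an $M$-augmenting path in $M\triangle N_i$, traversed from its end in $A$. The edges of $M$ on $R_i$ lie in $N_{3-i}\setminus N_i$, so $R_1$ and $R_2$ have no interior vertex in common.

For $1\le j<\ell$, let $e_{i,j}\in N_i$ be the first edge of $R_i$ whose head has level at least $j$. By \eqref{triangle}, it has weight $1$ and goes from level $j-1$ to level $j$. The heads of the edges $e_{i,j}$ are $2(\ell-1)$ distinct vertices. Call the other vertices of $B$ of level less than $\ell$ \emph{extra}. There are at most $r-2(\ell-1)=O(t)$ of them.

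Choose a forest of lightest alternating paths to the vertices of level less than $\ell$, and let $f(b)$ be the edge by which it enters $b\in B$. We may let it enter the head of $e_{i,j}$ by $e_{i,j}$, since this edge comes from a lower level. The blank edges, $N_1\cup N_2$, and the edges $f(b)$ with $b$ extra form an optimal set $S_0$ with $O(t)$ coloured edges.

If only (a) is required, put $S=S_0$. Under the additional hypothesis, take a new balanced pair $(N_1,N_2)$ that avoids the colours of $S_0$, and put $S=S_0\cup N_1\cup N_2$. Then repeat the construction of $M$, the edges $e_{i,j}$, the extra vertices and $f$, using $S$ and the new pair. In either case $S$ and $S_0$ have the same levels.

\medskip
\emph{Step 3: the cut.} Choose $j=r/4+O(t)$ such that there is no extra vertex at level $j$ or $j+1$, and such that the edges $p_i=a_ib_i:=e_{i,j+1}$ and the edges of $M$ at $a_1,a_2$ are all blank. This is possible because only $O(t)$ values of $j$ are excluded. Then $p_i$ has type $i$, and the edge of $M$ at $a_i$ has type $3-i$. The vertices of $A$ at level $j$ are $a_1,a_2$, and those of $B$ at level $j+1$ are $b_1,b_2$.

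Let $X\subseteq A$ and $Y\subseteq B$ consist of the vertices of level at most $j$. This is a cut, and $|Y|=2j+g$, where $g$ is the number of extra vertices in $Y$. Let $\E$ be the set of colours of the coloured exits that violate \eqref{triangle}.

Let $S_1$ consist of the blank edges, $N_1\cup N_2$, and the $g$ edges $f(b)$ with $b\in Y$ extra. It is rich, and its levels $0,\dots,j+1$ are those of $S$. We claim that every colour of $\E$ occurs in both $S_0$ and $S_1$. Otherwise we could add a violating exit $ab$ to one of them and obtain a rich set. Put $j'=d_S(a)+w(ab)\le j+1$. In the new set $b$ has level at most $j'$. Hence so does its partner in a matching of size $r$ and weight $0$ contained in the old set, although the level of this partner in $S$ exceeds $j'$. No vertex of level at most $j+1$ in $S$ has a higher level in the new set. This contradicts the optimality of $S$.

Consequently $|\E|=O(t)$. Under the additional hypothesis, $N_1\cup N_2$ avoids the colours of $S_0$, and therefore
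\begin{equation}\label{charge}
|\E|\le g=|Y|-2j .
\end{equation}

\medskip
\emph{Step 4: proof of (a).} An exit satisfying \eqref{triangle} joins $\{a_1,a_2\}$ to $\{b_1,b_2\}$. This applies to the exits in $S$, which include all blank exits, and to those with colours outside $\E$. In a standard pair, the $i$-th matching contains $p_i$ and the edge of $M$ at $a_{3-i}$. So $p_i$ is its only exit if the pair avoids $\E$ or is contained in $S$.

It remains to show that $a_1b_2$ and $a_2b_1$ are not edges. Suppose, say, that $a_1b_2$ has a colour. By Lemma \ref{standard}, there is a standard pair avoiding $\E$ and this colour. Take the inner part of its first matching, the outer part of its second, and $a_1b_2$. This is an admissible matching of size $r+1$ with at most $r/2+O(t)$ edges of each type, contradicting Lemma \ref{lean}(i).

\medskip
\emph{Step 5: proof of (b).} Switch $M$ along the path of the forest that leads to $a_i$, and keep the edges with heads in $Y$. They match $Y$ into $X\setminus\{a_i\}$ and have total weight $j$. Add $p_i$ and the outer part of $N_i$, and call the result $N_i^*$. It is a matching of size $r+1$ in $S_1$. Its outer part has $r/2-O(t)$ blank edges of type $i$, so it leans to $i$. Now (b) follows from \eqref{charge}.
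\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
We use Lemma \ref{levels} twice. The first application only serves to divide the graph into two halves.

Take a standard pair, and in its union a matching $M$ of size $r$ as in Lemma \ref{cycle}. Give weight $0$ to the edges of $M$, and weight $1$ to all other coloured or blank edges. The pair is balanced. By Lemma \ref{lean}(i), every admissible matching of size $r+1$ has weight at least $r/2-O(t)$. Let the cut $(X^0,Y^0)$ and the set $\E^0$ be given by Lemma \ref{levels}(a).

Now define new weights. An edge has weight $0$ if it is foreign, or has type $1$ and head in $Y^0$, or has type $2$ and head outside $Y^0$. All other edges have weight $1$.

If a standard pair avoids $\E^0$, then the inner part of its first matching and the outer part of its second form a matching of size $r$ and weight $0$. So by Lemma \ref{standard}, every set of at most $r/8$ colours is avoided by a balanced pair.

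Let $N$ be an admissible matching of size $r+1$. Every edge of $P_1\cup P_2$ has more than $|\E^0|$ colours, so $N$ contains at most $|\E^0|+2$ exits of $(X^0,Y^0)$. Hence it covers all but $O(t)$ vertices of $Y^0$. It therefore has $r/2+O(t)$ heads in $Y^0$, and $r/2+O(t)$ heads outside $Y^0$. Whichever way it leans, its weight is at least $r/2-O(t)$.

Thus Lemma \ref{levels} applies in full, and gives $(X,Y)$, $p_1,p_2$, $\E$ and $(N_1^*,N_2^*)$. Suppose that $b\in Y$ is not cheap for this pair. If $b\in Y^0$, then the edge of $N_2^*$ at $b$ has weight $1$. If $b\notin Y^0$, then the edge of $N_1^*$ at $b$ has weight $1$. By (b), at least $|\E|$ vertices of $Y$ are therefore cheap. Lemma \ref{cheap} gives $|\E|\le t-1$.

The exits of $(X,Y)$ carry at least $2r-t+1$ colours. By (a), $p_1$ and $p_2$ together carry at least $2r-2t+2$ of them. So one of these two edges has multiplicity at least $r-t+1$.
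\end{proof}

\section{A possible strengthening}

The proof of Theorem \ref{main} needs frames that cover almost all of a maximum rainbow matching. It yields only a small constant $c$, which we have not computed. The theorem of Savchev and Chen suggests a much wider range, which our argument does not reach.

\begin{conjecture}
Theorem \ref{main} holds for all $h\ge n/2$.
\end{conjecture}

Even in the range treated here, we have not determined whether one more set can be saved when $n-h$ is even, or when $k>1$ and all the sets are non-empty.

\end{document}
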